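\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}{^{(\mathrm{iv})}}

\title{Finite-Time Break-Up of Long Islands in the Dewetting Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Experiments and simulations show that a long solid film does not reach its equilibrium shape in one piece. We study this phenomenon in the two-dimensional sharp interface model of solid-state dewetting, that is, surface diffusion with moving contact points. Under Young's law with angle $\theta$, we prove that an island of length $L$ and area $A$ with $\theta L^2/A$ large cannot remain a nonnegative graph of controlled slope, whatever its shape. For flat films of thickness $H$, our bounds on the critical length and on the lifespan have the predicted orders $H/\theta$ and $(H/\theta)^4$. For thin films with friction at the contact points, and for every Young angle, we also prove that the slope stays controlled, so that the profile does cross the substrate in finite time. The obstruction to global existence persists under a small lattice mismatch and a small curvature regularization.
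\end{abstract}

\noindent\textbf{Keywords:} Solid-State Dewetting, Mass Shedding, Surface Diffusion, Liouville Theorems

\noindent\textbf{MSC Classification:} 35K25, 35R35, 35B53, 74K35

\section{Introduction}

When a solid film that does not wet its substrate is annealed, it falls apart into particles. This limits the lifetime of thin film devices, and it is also a way of producing ordered patterns (see \cite{Thompson,YeThompson}). A basic mechanism is known as mass shedding. The edge of the film retracts and collects material in a rim. A valley forms next to the rim and deepens until it reaches the substrate. Wong, Voorhees, Miksis, and Davis \cite{WVMD} described this process by numerical and formal asymptotic methods. For a film of thickness $H$ and a small contact angle $\theta$, they found a shedding time of order $(H/\theta)^4$. The simulations in \cite{Dornel,WJBS} indicate that a finite island breaks when its length exceeds a threshold roughly proportional to $H/\sin(\theta/2)$ (see also \cite{HuangRuan}).

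We study break-up in the sharp interface model of Wang, Jiang, Bao, and Srolovitz \cite{WJBS}, in the form considered by Dal Maso, Fonseca, and Leoni \cite{DFL}. At time $t$ the island is the region $\Omega_h$ between the $x$-axis and the graph $\Gamma_h$ of a function $h(t,\cdot)$ on $[\alpha(t),\beta(t)]$ that vanishes at both endpoints. With the surface tension and the diffusion constant set equal to one, the energy is
\begin{equation}\label{energy}
\mathcal F=\operatorname{length}(\Gamma_h)-(\beta-\alpha)\cos\theta+\int_{\Omega_h}W(Eu)\,dxdy+\frac{\nu_0}{2}\int_{\Gamma_h}\kappa^2ds\,.
\end{equation}
Here $\theta\in(0,\pi]$ is the Young angle, $\kappa=(h'/J)'$ is the curvature, $J=\sqrt{1+(h')^2}$, and $\nu_0\ge0$. The function $W$ is a positive definite quadratic form of the strain $Eu$, and $u$ minimizes the elastic term under the condition $u(x,0)=(e_0x,0)$. Writing $\overline W(x)=W(Eu(x,h(x)))$, the profile evolves by
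\begin{equation}\label{pde}
\dot h=\Big(\frac{\zeta'}{J}\Big)',\qquad \zeta=-\kappa+\nu_0\Big(\partial_{ss}\kappa+\frac{\kappa^3}{2}\Big)+\overline W,
\end{equation}
with no flux through the contact points. If $\vartheta=\arctan h'$, these points move according to
\begin{equation}\label{young}
\begin{aligned}
\sigma_0\dot\alpha&=(\cos\vartheta+\nu_0\partial_s\kappa\sin\vartheta)|_{x=\alpha}-\cos\theta\,,\\
\sigma_0\dot\beta&=-(\cos\vartheta+\nu_0\partial_s\kappa\sin\vartheta)|_{x=\beta}+\cos\theta\,,
\end{aligned}
\end{equation}
where $\sigma_0\ge0$ is a friction coefficient. Mass shedding is a capillary effect, so we first take $e_0=\nu_0=0$. The case $\sigma_0=0$ is then Young's law.

Our main result (Theorem \ref{main}) gives an upper bound on the lifespan of every island that is long and thin near one of its edges. The hypothesis involves only three areas. For Young's law it yields a criterion that does not depend on the shape (Corollary \ref{cor}): for every $B\ge1$ there is $\Lambda_1$ such that, if the initial length $L$ and the area $A_0$ satisfy
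\[
\theta L^2\ge\Lambda_1A_0\,,
\]
then no solution with $h\ge0$ and $|h'|\le B\theta$ exists up to the time $\Lambda_1L(A_0/\theta)^{3/2}$. Stationary caps show that this condition is optimal up to the constant. For flat films we obtain the orders $H/\theta$ and $(H/\theta)^4$ mentioned above as upper bounds, and the bound on the time does not depend on the length.

These statements leave open the possibility that the slope becomes large, or that the solution ceases to exist, before the film reaches the substrate. In Theorem \ref{touch} we exclude both when $\sigma_0>0$ and the film is thin, for every $\theta\in(0,\pi]$. In that case a unique regular solution exists until the profile becomes tangent to the substrate, and then crosses it. We do not know how to exclude them when $\sigma_0=0$. Our thresholds come from a compactness argument and are not explicit. Finally, Theorem \ref{elastic} extends the bound on the lifespan to small $e_0$ and small $\nu_0>0$.

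The proof is by contradiction. If the island survived, the dissipation of energy would force a contact point to cross a long thin region at a definite average speed, pushing ahead all the mass it meets. Weighted estimates show that this mass stays near the contact point. In the limit we obtain a nonzero, nonnegative solution that is defined for all negative times and decays exponentially ahead of the contact point. The key step is a Liouville theorem showing that there is no such solution. Its model is the observation that $\int h\,(x-a)_+^4\,dx$ is nonincreasing for nonnegative solutions of $\dot h+h\iv=0$. The difficulty is that slopes are not small, and that the limit is only a weak solution. We let the edge of the weight move with a speed proportional to the dissipation, which absorbs the nonlinear terms.

The fact that rapidly decaying solutions of linear higher order parabolic equations must change sign goes back to Bernis \cite{Bernis}. The use of moving monotone weights, combined with compactness and a Liouville theorem, is borrowed from the work of Kato \cite{Kato} and of Martel and Merle \cite{MM} on the Korteweg--de Vries equation.

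Short-time existence for \eqref{pde} and \eqref{young} with $\nu_0>0$ and $\sigma_0>0$ was proved in \cite{DFL}, in the class of positive graphs with a prescribed bound on the slope. For Young's law without elasticity, Abels and Butz \cite{AB1,AB2} proved short-time existence and a blow-up criterion. For the flow with elasticity and without contact points we refer to \cite{FJM}. Giga and Ito \cite{GI} constructed closed curves with an initially narrow neck that self-intersect after a short time. For other pinch-off phenomena in fourth order flows see \cite{Wheeler,Rupture}.

In our results no neck is built into the initial datum. As far as we know, the break-up of long islands had previously been established only by experiments, simulations, and formal expansions.

\section{Preliminaries}

Until Section \ref{secel} we take $e_0=\nu_0=0$. Dots and primes denote derivatives in $t$ and $x$. Profiles are extended by zero, and integrals without limits are taken over $(\alpha(t),\beta(t))$.

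\begin{definition}\label{def}
A \emph{solution} on $[0,T]$ is a triple $(\alpha,\beta,h)$ with the following properties. The functions $\alpha<\beta$ belong to $H^1((0,T))$. On the set $\{\alpha(t)\le x\le\beta(t)\}$ the function $h$ is continuous, $h'$ is bounded, and $h'''$ is square integrable, and $h=0$ at $x=\alpha(t),\beta(t)$. For every $\varphi\in C^1([0,T]\times\R)$,
\[
\frac{d}{dt}\int h\varphi\,dx=\int h\dot\varphi\,dx+\int\frac{\varphi'}{J}\Big(\frac{h'}{J}\Big)''dx
\]
in the sense of distributions. Finally, \eqref{young} holds for a.e.\ $t$.
\end{definition}

No sign condition is included. Given $0<\eps\le\theta$ and $\ell>0$ with $\sigma_0\le\theta^2\ell^3$, we write
\begin{equation}\label{scaling}
h(t,x)=\eps\ell\,g(t/\ell^4,x/\ell)\,,
\end{equation}
and we keep the names $\alpha$ and $\beta$ for the rescaled contact points. Set $g_0:=g(0,\cdot)$ and
\[
J=\sqrt{1+\eps^2(g')^2}\,,\quad v:=\frac{g'}{J}\,,\quad w:=\frac{(g')^2}{1+J}\,,\quad \Theta:=\frac{1-\cos\theta}{\eps^2}\,,\quad\sigma:=\frac{\sigma_0}{\eps^2\ell^3}\,.
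\]
Since $1-\cos\theta\ge\theta^2/5$, we have
\begin{equation}\label{param}
0<\eps\le\pi\,,\qquad\Theta\ge1/5\,,\qquad0\le\sigma\le5\Theta\,.
\end{equation}
The equations become
\begin{gather}
\frac{d}{dt}\int g\varphi\,dx=\int g\dot\varphi\,dx+\int\frac{\varphi'v''}{J}\,dx\,,\label{mass}\\
\sigma\dot\alpha=\Theta-\frac wJ\Big|_{x=\alpha}\,,\qquad\sigma\dot\beta=-\Theta+\frac wJ\Big|_{x=\beta}\,.\label{law}
\end{gather}

Fix $B\ge1$. We denote by $\mathcal A_B(T)$ the class of rescaled solutions on $[0,T]$, with parameters as in \eqref{param}, such that $g\ge0$ and $|g'|\le B$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $B$. If $|g'|\le B$ and $0\le\eps\le\pi$, then $1\le J\le C$, $|1-1/J|\le C(g')^2$, and the quantities $w$, $v^2$, and $(g')^2$ are comparable. Moreover, $g'=P(v)$ with $P(v)=v(1-\eps^2v^2)^{-1/2}$, so that
\begin{equation}\label{gv}
|g''|\le C|v'|\,,\qquad|g'''|\le C|v''|+C\eps(v')^2 .
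\end{equation}

Suppose that $\varphi\iv$ is bounded and that $\varphi'$ vanishes near the contact points. Then
\[
\int\varphi'v''dx=\int\varphi'''v\,dx=-\int g\varphi\iv dx+\int\Big(\frac1J-1\Big)\varphi'''g'dx\,.
\]
Hence \eqref{mass} gives
\begin{equation}\label{mass2}
\Big|\frac{d}{dt}\int g\varphi\,dx-\int g(\dot\varphi-\varphi\iv)\,dx\Big|\le C\int(g')^2\big(|\varphi'||v''|+|\varphi'''||g'|\big)dx\,.
\end{equation}

We use the following Gagliardo--Nirenberg inequalities (see \cite{Leoni}). They hold with uniform constants on intervals of length at least one, the last one for every $\delta>0$:
\begin{equation}\label{GN}
\begin{gathered}
\|f'\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_{H^2}\,,\qquad\|f'\|_{L^4}^2\le C\|f\|_{L^1}\|f\|_{H^3}\,,\\
\|f\|_{H^2}\le\delta\|f'''\|_{L^2}+C_\delta\|f\|_{L^1}\,.
\end{gathered}
\end{equation}

Finally, we fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and we set
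\[
\chi_{a,r}(x):=\chi\Big(\frac{x-a}{r}\Big)\,,\qquad M_{a,r}(t):=\int g\chi_{a,r}\,dx\,.
\]
An open interval is \emph{covered} during $[0,T]$ if it is contained in $(\alpha(t),\beta(t))$ for all $t\in[0,T]$.

\section{Energy Estimates}

In this section we localize the energy. We then show that very little mass crosses a long thin part of the film as long as the contact points stay away from it.

\begin{lemma}\label{identity}
Let $(\alpha,\beta,g)$ be a rescaled solution and let $\psi\in C^2([0,T]\times\R)$. Then $\int\psi w\,dx$ is absolutely continuous in $t$, and
\begin{equation}\label{id}
\frac{d}{dt}\int\psi w\,dx=\int\dot\psi w\,dx-\int\frac{(\psi v)''v''}{J}\,dx+\dot\alpha\,\frac{\psi w}{J}\Big|_{x=\alpha}-\dot\beta\,\frac{\psi w}{J}\Big|_{x=\beta}\,.
\end{equation}
\end{lemma}

\begin{proof}
By subdividing $[0,T]$, using a partition of unity, and reflecting, we may assume that $\psi$ is supported in $\{x<\alpha(t)+y_0\}$, where $0<y_0<\min(\beta-\alpha)$. Let $f(t,y):=g(t,\alpha(t)+y)$ and $\tilde\psi(t,y):=\psi(t,\alpha(t)+y)$ for $0<y<y_0$, and let $Z:=\{z\in H^1((0,y_0)):z(y_0)=0\}$. By approximation we may test \eqref{mass} with $z(x-\alpha(t))$. Since $f(t,0)=0$, we obtain
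\begin{equation}\label{fdot}
\langle\dot f,z\rangle=\dot\alpha\int_0^{y_0}f'z\,dy+\int_0^{y_0}\frac{z'v''}{J}\,dy\,,\qquad z\in Z\,.
\end{equation}
Thus $f\in L^2(H^3)\cap H^1(Z')$, and $f\in C([0,T];H^1)$ by interpolation (see \cite[Chapter 1]{LM}).

Let $f_\delta$ be a mollification of $f$ in time, and let $v_\delta$ and $w_\delta$ be computed from $f_\delta$. The derivative of $w$ with respect to $g'$ is $v$, and $\dot f_\delta(t,0)=0$. Therefore
\[
\frac{d}{dt}\int_0^{y_0}\tilde\psi w_\delta\,dy=\int_0^{y_0}(\dot\psi+\dot\alpha\psi')w_\delta\,dy-\langle\dot f_\delta,(\tilde\psi v_\delta)'\rangle\,.
\]
By \eqref{GN}, $f''\in L^4(L^4)$. Hence, locally in time, $(\tilde\psi v_\delta)'\to(\tilde\psi v)'$ in $L^2(Z)$, and the last identity also holds for $f$. Since $vg''=w'$ and $g'v-w=w/J$, we have
\[
\int\psi'w\,dx-\int g'(\psi v)'dx=\psi(g'v-w)|_{x=\alpha}=\frac{\psi w}{J}\Big|_{x=\alpha}\,.
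\]
Together with \eqref{fdot}, this gives \eqref{id}.
\end{proof}

\begin{corollary}
Let $(\alpha,\beta,g)\in\mathcal A_B(T)$, and let $\eta\ge0$ be a smooth function of $(t,x)$ with $\eta'=0$ near $x=\alpha(t)$ and $\eta=0$ near $x=\beta(t)$. Then
\begin{equation}\label{loc}
\begin{aligned}
\frac{d}{dt}\int\eta^4w\,dx+c\int\eta^4(v'')^2dx\le{}&\int\big[\partial_t(\eta^4)+C(\eta')^4+C\eta^2(\eta'')^2\big]w\,dx\\
&+\eta^4(t,\alpha)\,(\Theta\dot\alpha-\sigma\dot\alpha^2)\,.
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
Use \eqref{id} with $\psi=\eta^4$, and \eqref{law}. Let $Q:=(\eta')^4+\eta^2(\eta'')^2$. For every $\delta>0$,
\[
|(2\psi'v'+\psi''v)v''|\le\delta\eta^4(v'')^2+C_\delta(\eta\eta'v')^2+C_\delta Qv^2.
\]
Moreover,
\[
\int(\eta\eta'v')^2dx=-\int(\eta\eta')^2vv''dx-2\int\eta\eta'v'\,\big((\eta')^2+\eta\eta''\big)v\,dx\,.
\]
By Young's inequality, $\int(\eta\eta'v')^2dx\le\delta'\int\eta^4(v'')^2dx+C_{\delta'}\int Qv^2dx$ for every $\delta'>0$. It remains to choose first $\delta$ and then $\delta'$ small.
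\end{proof}

\begin{lemma}\label{transport}
Let $(\alpha,\beta,g)\in\mathcal A_B(T)$ and let $t\le\min\{T,r^4\}$. If $(a-r,a+2r)$ is covered during $[0,t]$, then
\[
|M_{a,r}(t)-M_{a,r}(0)|\le C\sqrt t\,.
\]
\end{lemma}

\begin{proof}
Take in \eqref{loc} a cut-off function at scale $r$, supported in $(a-r,a+2r)$ and equal to one on $[a,a+r]$. Since $w\le C$, we get $\int_0^t\int_a^{a+r}(v'')^2\le Cr+Ctr^{-3}\le Cr$. By \eqref{mass} and H\"older's inequality, the variation of $M_{a,r}$ is at most $Cr^{-1}(tr)^{1/2}r^{1/2}$.
\end{proof}

\begin{proposition}\label{thin}
For every $K\ge1$ there exist $\rho_0$ and $C$, depending only on $B$ and $K$, with the following property. Let $\rho\ge\rho_0$, $T\le K\rho^{4/3}$, and $(\alpha,\beta,g)\in\mathcal A_B(T)$. Assume that $(a,b)$ is covered during $[0,T]$, and that
\[
4\rho\le b-a\le12\rho\,,\qquad\int_a^bg_0\,dx\le K\rho^{-1/3}.
\]
Set $I:=(a+\rho,b-\rho)$ and $\tau:=\rho^{-2/3}$. Then
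\begin{equation}\label{Q3}
|M_{x,\rho}(t)-M_{x,\rho}(0)|\le C\rho^{-1/3}\quad\text{whenever }(x,x+\rho)\subset I\text{ and }0\le t\le T\,.
\end{equation}
If $T\ge\tau$, then also
\begin{gather}
\int_I(g')^2dx\le C\rho^{-1/6}\quad\text{for }\tau\le t\le T\,,\label{Q1}\\
\int_\tau^T\!\!\int_I\big(\rho^{-4}g+\rho^{-1}(g')^2|v''|+\rho^{-3}|g'|^3\big)dxdt\le C\rho^{-1/3}.\label{Q2}
\end{gather}
\end{proposition}

\begin{proof}
For $t\le\tau$, inequality \eqref{Q3} follows from Lemma \ref{transport}. We may therefore assume that $T\ge\tau$. Let $I':=(a+\rho/2,b-\rho/2)$. Applying Lemma \ref{transport} to $M_{a+\rho/4,\rho/4}$ and $M_{b-\rho/2,\rho/4}$, we get
\begin{equation}\label{crude}
\int_{I'}g\,dx\le K\rho^{-1/3}+C\sqrt t\quad\text{for }0\le t\le T\,.
\end{equation}
Let $\eta\in C_c^\infty(I')$ be a cut-off function at scale $\rho$ with $\eta=1$ on $I$. Set $y:=\int\eta^4w\,dx$ and $D:=\int\eta^4(v'')^2dx$. By \eqref{loc},
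\begin{equation}\label{ode}
\dot y+cD\le C\rho^{-3}.
\end{equation}

\noindent\textbf{Step 1: Initial layer.} Let $t\le\tau$. By \eqref{crude} and the Lipschitz bound, $g\le C\rho^{-1/6}$ on $I'$, and so $\int_{I'}g^2dx\le C\rho^{-1/2}$. Since $w\le g'v$, integration by parts gives
\[
y\le-\int g(\eta^4v)'dx\le C\rho^{-1/4}\|\eta^2v'\|_{L^2}+C\rho^{-4/3}
\]
and
\[
\|\eta^2v'\|_{L^2}^2=-\int\eta^4vv''dx+\frac12\int(\eta^4)''v^2dx\le C(yD)^{1/2}+C\rho^{-1}.
\]
Hence $y\le C\rho^{-1/4}(yD)^{1/4}+C\rho^{-3/4}$. If $y\ge\rho^{-1/6}$ on all of $[0,\tau]$ and $\rho$ is large, then $D\ge c\rho y^3$ there. In that case \eqref{ode} gives $\dot y\le-c\rho y^3$, and so $y(\tau)\le C(\rho\tau)^{-1/2}=C\rho^{-1/6}$. Thus, in every case, $y\le C\rho^{-1/6}$ at some time in $[0,\tau]$.

\noindent\textbf{Step 2: Later times.} Integrating \eqref{ode} from that time on, we obtain
\[
\sup_{[\tau,T]}y+\int_\tau^TD\,dt\le C\rho^{-1/6}.
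\]
This proves \eqref{Q1}. By \eqref{crude}, the first term in \eqref{Q2} contributes at most $C\rho^{-2}$. By H\"older's inequality, the second contributes at most $C\rho^{-1}T^{1/2}\rho^{-1/6}\le C\rho^{-1/2}$. The third contributes at most $C\rho^{-3}T$. Finally, \eqref{Q3} for $t\ge\tau$ follows from \eqref{mass2} and \eqref{Q2}.
\end{proof}

\section{A Liouville Theorem}

In this section there are no contact points, and we allow $\eps=0$. No condition is imposed at $x=0$.

\begin{theorem}\label{liouville}
Let $0\le\eps\le\pi$ and let $g\colon(-\infty,0]\times(0,\infty)\to[0,\infty)$ be continuous, with $|g'|\le B$. Assume that $v''$ is square integrable on compact subsets of $(-\infty,0]\times(0,\infty)$, and that \eqref{mass} holds for test functions with compact support in $x\in(0,\infty)$. Assume also that, for some positive constants $k$, $x_1$, and $C_1$,
\begin{equation}\label{decay}
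\int_x^\infty g(t,y)\,dy\le C_1e^{-k(x+|t|)}\quad\text{for }x\ge x_1\,,\ t\le0\,,\qquad\int_{-\infty}^0\int_{x_1}^\infty(v'')^2dxdt<\infty\,.
\end{equation}
Then $g(0,\cdot)=0$.
\end{theorem}

The proof depends on a bound for the nonlinear terms in \eqref{mass2} that is linear in the mass.

\begin{lemma}\label{cubic}
For every $\delta>0$ there exist $N\ge1$ and $C_\delta$, depending only on $\delta$ and $B$, with the following property. Let $I$ be an interval of length $r$, and let $\hat I$ be the concentric interval of length $(2N+1)r$. If $g\ge0$ and $|g'|\le B$ on $\hat I$, and $v\in H^2(\hat I)$, then
\[
\int_I(g')^2\big(|v''|+r^{-2}|g'|\big)dx\le\Big(\delta r^{-3}+C_\delta\int_{\hat I}(v'')^2dx\Big)\int_Ig\,dx\,.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $g(rx)/r$, we may assume that $r=1$. Let $m:=\int_Ig\,dx$ and $S:=\|v''\|_{L^2(\hat I)}$. By \eqref{gv} and the first inequality in \eqref{GN}, $\|g-m\|_{H^3(I)}\le C(1+S)$. Since $\|g-m\|_{L^1(I)}\le2m$, the second inequality in \eqref{GN} gives
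\[
\int_I(g')^2|v''|\,dx\le S\|g'\|_{L^4(I)}^2\le CS(1+S)m\le(\delta/2+C_\delta S^2)m\,.
\]
Next, $|v|\le B$, so $|v'|\le B/N$ at some point of $\hat I$. Therefore $|g''|\le K:=C(N^{-1}+N^{1/2}S)$ on $\hat I$, and we may assume that $K\ge B/N$. For $x\in I$, the point $x-g'(x)/K$ lies in $\hat I$. By Taylor's formula,
\[
0\le g\big(x-g'(x)/K\big)\le g(x)-\frac{(g'(x))^2}{2K}\,.
\]
This is the classical argument for Glaeser's inequality. It follows that $\int_I|g'|^3dx\le2BKm$. If $N$ is large, then $2BK\le\delta/2+C_\delta S^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
\textbf{Step 1: A monotone quantity.} Let $\Psi(z):=(e^z-1)^4$ for $z\ge0$ and $\Psi(z):=0$ for $z<0$. We claim that there exist $N$, $c_0$, and $C_0$, depending only on $B$, such that the following holds. Let $a,q>0$ and $G(t):=\int_a^\infty(v'')^2dx$. Suppose that $\int_x^\infty g\,dy=O(e^{-5qx})$ as $x\to\infty$, uniformly in $t$. Let $X$ be locally absolutely continuous on a time interval, with
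\begin{equation}\label{X}
X\ge a+N/q\,,\qquad\dot X\ge C_0G-c_0q^3.
\end{equation}
Set $\varphi(t,x):=\Psi(q(x-X(t)))$. Then $\int_0^\infty g\varphi\,dx$ is nonincreasing on that interval.

First, \eqref{mass2} holds for $\varphi$. Indeed, it holds for $\varphi\chi_{n,1}$ by approximation of $X$. By Lemma \ref{cubic}, the contribution of $[n,n+1]$ is bounded by a constant multiple of $(1+G+|\dot X|)e^{-qn}$, which tends to zero in $L^1_{\rm loc}$.

Write $z=q(x-X)$. For $z>0$ and $1\le j\le4$, the derivative $\Psi^{(j)}$ is a polynomial in $e^z-1$ with nonnegative coefficients, and it is comparable to $\min\{z,1\}^{4-j}e^{4z}$. Divide $(X,\infty)$ into the intervals on which $z\in[2^{-i},2^{1-i}]$ or $z\in[i,i+1]$, with $i\ge1$. On such an interval $I$, of length $r\le1/q$, we have
\[
\max_I\varphi'\le C\min_I\varphi',\qquad|\varphi'''|\le Cr^{-2}\varphi',\qquad\varphi\iv\ge cr^{-3}\varphi'\ge cq^3\varphi'.
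\]
We apply Lemma \ref{cubic} on each $I$, noting that $\hat I\subset(a,\infty)$ by \eqref{X}. The right-hand side of \eqref{mass2} is then at most
\[
C\delta\int_0^\infty g\varphi\iv dx+CC_\delta G\int_0^\infty g\varphi'dx\,.
\]
Fix $\delta$ with $C\delta\le1/2$. This determines $N$. Since $\dot\varphi=-\dot X\varphi'$, we obtain
\[
\frac{d}{dt}\int_0^\infty g\varphi\,dx\le(C_0G-c_0q^3-\dot X)\int_0^\infty g\varphi'dx\le0\,.
\]

\noindent\textbf{Step 2: The support is bounded.} Take $a=x_1$, $q=k/5$, and
\[
X(t):=a+N/q+C_0\int_{-\infty}^tG(t')\,dt'.
\]
By \eqref{decay}, $x_0:=X(0)$ is finite and $\int_0^\infty g\varphi\,dx\to0$ as $t\to-\infty$. By Step 1 this integral is identically zero. Hence $g(t,x)=0$ for all $x\ge x_0$ and $t\le0$.

\noindent\textbf{Step 3: Conclusion.} By Step 2, we may now use Step 1 with every $q>0$. Fix $a>0$ and define
\[
X(t):=3a+c_0q^3|t|-C_0\int_t^0G(t')\,dt',\qquad-1\le t\le0\,.
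\]
The function $G$ is integrable on $(-1,0)$, so the last term is at most $a$ in absolute value on an interval $[t_a,0]$ that does not depend on $q$. Hence, for $q$ large, $X\ge2a\ge a+N/q$ on $[-1,0]$ and $X(-1)\ge x_0$. Then \eqref{X} holds, and $\int_0^\infty g\varphi\,dx$ vanishes at $t=-1$. It therefore vanishes at $t=0$, that is, $g(0,x)=0$ for $x\ge3a$. Since $a$ is arbitrary, the theorem follows.
\end{proof}

\section{Motion of the Contact Points}

We now prove that a contact point cannot push a unit of mass across a long thin region at a definite average speed.

\begin{theorem}\label{cross}
For every $K\ge1$ there exists $d_0=d_0(B,K)$ with the following property. Let $d\ge d_0$, $T\le Kd$, $(\alpha,\beta,g)\in\mathcal A_B(T)$, and $a\in\R$. Assume that
\[
\int_{-\infty}^ag_0\,dx\ge1\,,\qquad\int_a^{a+d}g_0\,dx\le B\,,\qquad\beta\ge a+d\ \text{ on }[0,T]\,.
\]
Then $\alpha<a+d$ on $[0,T]$.
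\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $d=d_n\to\infty$. We omit the index $n$ where possible, and we write $o(1)$ for quantities that tend to zero as $n\to\infty$. Constants may depend on $K$. Set $\rho:=d^{3/4}$ and $V:=1/(39K)$.

\noindent\textbf{Step 1: Choice of a point and a time.} The interval $(a,a+d)$ contains $N\ge\rho^{1/3}/13$ disjoint intervals of length $12\rho$. Since $\alpha(0)<a$, the left contact point crosses all of them. Define the crossing time of an interval as the difference between the first times at which $\alpha$ reaches its two endpoints. Fewer than $N/3$ intervals have initial mass greater than $3B/N$, and fewer than $N/3$ have crossing time greater than $3Kd/N$. Choose an interval with neither property, and translate it to $(0,12\rho)$. Let $t_0$ and $t_1$ be the first times at which $\alpha=0$ and $\alpha=4\rho$. Then
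\[
\int_{-\infty}^0g_0\,dx\ge1\,,\qquad\int_0^{12\rho}g_0\,dx\le39B\rho^{-1/3},\qquad V(t_1-t_0)\le\rho\,.
\]
Let $t_*$ maximize $\alpha(t)-Vt$ on $[t_0,t_1]$, and let $x_*:=\alpha(t_*)\le4\rho$. Then
\begin{equation}\label{line}
\alpha(t)\le x_*+V(t-t_*)\ \text{ on }[t_0,t_1]\,,\qquad x_*+V(t_0-t_*)\ge3\rho\,.
\end{equation}
The second inequality follows from the first one at $t=t_1$.

We claim that $t_0\ge c$. Let $r:=(4B)^{-1/2}$. Since $\alpha(t_0)=0$, we have $M_{r,r}(t_0)\le2Br^2=1/2$, while $M_{r,r}(0)\ge1$. By Lemma \ref{transport}, either $t_0>r^4$ or $C\sqrt{t_0}\ge1/2$. This proves the claim. In particular, $t_0\ge\rho^{-2/3}$ for large $n$.

Proposition \ref{thin}, applied to $(0,12\rho)$ during $[0,t_0]$, gives
\begin{equation}\label{start}
\int_{2\rho}^{10\rho}(g+w)\,dx=o(1)\quad\text{at }t=t_0\,.
\end{equation}
We also apply it to $(4\rho,12\rho)$ during $[0,t_1]$. With $\chi_n:=\chi_{6\rho,\rho}$, we find that
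\begin{equation}\label{pushed}
\int g\chi_n\,dx\ge1-o(1)\quad\text{at }t=t_*\,,
\end{equation}
and that \eqref{Q2} holds on $[t_0,t_*]\times(6\rho,7\rho)$.

We now move the origin to $(t_*,x_*)$. The interval $[t_0,t_*]$ becomes $[-T_n,0]$, with $T_n\le\rho/V$. On it, $\alpha(t)\le Vt$ and $\alpha(0)=0$. The function $\chi_n'$ is supported in $[x_n,x_n+\rho]$ for some $x_n\ge2\rho$. By \eqref{line}, the interval in \eqref{start} contains $(-VT_n,x_n+\rho)$.

Fix $R\ge2$ and a small $k>0$, to be chosen in terms of $B$ and $K$ only. Set
\[
X(t):=R+\frac{Vt}{2}\,,\qquad z:=k(x-X(t))\,,\qquad\mu(t):=e^{-k(R+V|t|/2)}.
\]
In the next two steps the constants do not depend on $R$. The terms $o(1)$ may depend on $R$, but they are uniform in $t$.

\noindent\textbf{Step 2: The energy ahead of the contact point.} Let $\omega(z):=(1+e^{-z})^{-1}$, so that $|\omega''|\le\omega'=\omega(1-\omega)$. We use \eqref{loc} with
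\[
\eta(t,x):=\big(1-\chi_{1,1}(x-Vt)\big)\,\omega(z)\,\chi_n(x)\,.
\]
This function vanishes near both contact points. We estimate the expression in square brackets in \eqref{loc} in three regions.
\begin{itemize}
\item For $1\le x-Vt\le2$ we have $\omega\le C\mu(t)$, and the expression is at most $C\mu(t)$.
\item For $Vt+2\le x\le x_n$ it is at most $(-2kV+Ck^4)\omega^4(1-\omega)$. If $k$ is small, this is at most $-kV\omega^4(1-\omega)$.
\item For $x_n\le x\le x_n+\rho$ it is at most $C\rho^{-4}$ when $n$ is large, because $\dot\eta\le0$ and the derivatives of $\omega$ are exponentially small in $\rho$.
\end{itemize}
By \eqref{start}, $\int\eta^4w\,dx=o(1)$ at $t=-T_n$. For $x\ge X(t)$ we have $x\ge Vt+2$, $\omega\ge1/2$, and $1-\omega\ge e^{-z}/2$. Integrating \eqref{loc}, we conclude that
\begin{equation}\label{ahead}
\int_{-T_n}^t\int_{X}^{x_n}\big((v'')^2+e^{-z}(g')^2\big)dxdt'\le C\mu(t)+o(1)\quad\text{for }-T_n\le t\le0\,.
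\end{equation}

\noindent\textbf{Step 3: The mass ahead of the contact point.} Let $\Phi(z):=(1-e^{-z})^4$ for $z\ge0$ and $\Phi(z):=0$ for $z<0$. Since $\Phi\iv(0^+)=24$, we have $\Phi\iv\ge0$ on some interval $(0,z_0)$. On $[z_0,\infty)$ we have $|\Phi\iv|\le Ce^{-z}\le C\Phi'$. We use \eqref{mass2} with $\varphi:=\Phi(z)\chi_n(x)$. If $k$ is small, then for $x\le x_n$,
\[
\dot\varphi-\varphi\iv=-\tfrac12kV\Phi'-k^4\Phi\iv\le0\,.
\]
Since $|\Phi'|+|\Phi'''|\le Ce^{-z}$, the contribution of $(X,x_n)$ to the right-hand side of \eqref{mass2} is controlled by \eqref{ahead}. On $[x_n,x_n+\rho]$ we have $\dot\varphi\le0$ and $|\varphi^{(j)}|\le C\rho^{-j}$ for $j\le4$. By \eqref{Q2}, this interval contributes at most $o(1)$. By \eqref{start}, $\int g\varphi\,dx=o(1)$ at $t=-T_n$. Since $\Phi(z)\ge\Phi(k)$ for $x\ge R+1$, we obtain
\begin{equation}\label{tight}
\int_{R+1}^\infty g\chi_n\,dx\le C\mu(t)+o(1)\quad\text{for }-T_n\le t\le0\,.
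\end{equation}
By \eqref{pushed} and \eqref{tight}, there is a fixed $R_0$ such that, for large $n$,
\begin{equation}\label{nonzero}
\int_0^{R_0}g_n(0,x)\,dx\ge1/2\,.
\end{equation}

\noindent\textbf{Step 4: Passage to the limit.} For $t<-T_n$ we redefine $g_n(t,\cdot):=g_n(-T_n,\cdot)$. By \eqref{tight} and the Lipschitz bound, the functions $g_n$ are locally bounded on $(-\infty,0]\times[0,\infty)$. By \eqref{loc}, the functions $v_n''$, restricted to $t>-T_n$, are bounded in $L^2$ on compact subsets of $(-\infty,0]\times(0,\infty)$. By \eqref{mass}, for each $\varphi\in C_c^1((0,\infty))$ the functions $t\mapsto\int g_n\varphi\,dx$ are then locally equicontinuous. In view of the Lipschitz bound, so are the functions $g_n$.

Along a subsequence, $\eps_n\to\eps\in[0,\pi]$, $T_n\to T_\infty\in[0,\infty]$, and $g_n\to g$ locally uniformly. If $T_\infty<\infty$, then $g=0$ for $t\le-T_\infty$ by \eqref{start}. In $\{t>-T_\infty,\ x>0\}$ the functions $g_n''$ are locally bounded in $L^2$. Hence $g_n'\to g'$ in $L^2_{\rm loc}$, and $v_n''\rightharpoonup v''$ and $v_n''/J_n\rightharpoonup v''/J$ weakly in $L^2_{\rm loc}$.

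Thus $g$ satisfies \eqref{mass} in the whole quadrant. It satisfies \eqref{decay} by \eqref{tight}, and by \eqref{ahead} with $R=2$. Theorem \ref{liouville} gives $g(0,\cdot)=0$, which contradicts \eqref{nonzero}.
\end{proof}

\section{Break-Up of Long Islands}

We return to the original variables and denote the initial datum by $(\alpha_0,\beta_0,h_0)$. Its area is $A_0$.

\begin{theorem}\label{main}
For every $B\ge1$ there exists $\Lambda=\Lambda(B)\ge1$ with the following property. Let
\[
0<\eps\le\theta\le\pi\,,\qquad\ell>0\,,\qquad0\le\sigma_0\le\theta^2\ell^3,\qquad d\ge\Lambda\ell\,,
\]
and assume that
\begin{equation}\label{areas}
\int_{\alpha_0}^{\alpha_0+d}h_0\,dx\ge\eps\ell^2,\qquad\int_{\alpha_0}^{\alpha_0+5d}h_0\,dx\le B\eps\ell^2,\qquad\int_{\alpha_0+5d}^{\infty}h_0\,dx\ge\eps\ell^2.
\end{equation}
If $(\alpha,\beta,h)$ is a solution on $[0,T]$ with $h\ge0$ and $|h'|\le B\eps$, then
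\[
T<\Lambda\ell^3d\,.
\]
Moreover, $\alpha<\alpha_0+2d$ and $\beta>\alpha_0+4d$ on $[0,T]$.
\end{theorem}

\begin{proof}
By \eqref{scaling} we may assume that $\ell=1$, $\alpha_0=0$, and $(\alpha,\beta,g)\in\mathcal A_B(T)$. Let $K\ge1$ be a constant to be fixed. We first assume that $T\le Kd$, and that $d$ is large in terms of $B$ and $K$.

\noindent\textbf{Step 1: Position of the contact points.} Suppose that there is a first time $\bar t$ at which $\alpha=2d$ or $\beta=4d$. On $[0,\bar t]$, Theorem \ref{cross} applied to $(d,2d)$ excludes the first equality. After a reflection, the same theorem applied to $(4d,5d)$ excludes the second. Hence $\alpha<2d$ and $\beta>4d$ on $[0,T]$.

Let $\rho:=d^{3/4}$. The interval $(3d,4d)$ contains an interval of length $12\rho$ with initial mass at most $13B\rho^{-1/3}$. By \eqref{Q3} and \eqref{areas},
\begin{equation}\label{left}
\int_{-\infty}^{3d}g\,dx\le B+1\quad\text{for }0\le t\le T\,.
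\end{equation}

\noindent\textbf{Step 2: A lower bound on the dissipation.} We claim that, for a.e.\ $t$,
\begin{equation}\label{lower}
\sigma\dot\alpha^2+\int_\alpha^{3d}(v'')^2dx\ge c\,\Theta\,,
\end{equation}
with $c$ independent of $K$. If $w(t,\alpha)\le\Theta/2$, then $\sigma\dot\alpha\ge\Theta/2$ by \eqref{law}. In this case $\sigma>0$, and $\sigma\dot\alpha^2\ge\Theta/20$ by \eqref{param}.

Otherwise $(g')^2\ge2w>\Theta\ge1/5$ at $\alpha$. Then $\Theta\le B^2$ and, since $g\ge0$, we have $v(t,\alpha)\ge v_0$ for some $v_0=v_0(B)>0$. Let $R\le d$, and suppose that $\int_\alpha^{\alpha+R}(v'')^2dx\le R^{-3}$. Since $|v|\le B$, it follows that $|v'|\le3B/R$ on $[\alpha,\alpha+R]$. Hence $g'\ge v\ge v_0/2$ on $[\alpha,\alpha+v_0R/(6B)]$, and the mass in this interval is at least $v_0^3R^2/(144B^2)$. For a suitable $R=R(B)$ this contradicts \eqref{left}. Thus $\int_\alpha^{3d}(v'')^2dx\ge R^{-3}\ge c\,\Theta$, and \eqref{lower} follows.

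\noindent\textbf{Step 3: Conclusion.} We integrate \eqref{loc} with $\eta=\chi_{3d,d/2}$. By \eqref{lower} and the inequality $\alpha(T)<2d$,
\[
c\,\Theta T\le Cd+CTd^{-3}+2\Theta d\,.
\]
Since $\Theta\ge1/5$ and $Td^{-3}\le d$ for large $d$, we get $T\le K_0d$ with $K_0=K_0(B)$. We now fix $K:=K_0+1$. A solution with $T\ge Kd$ could be restricted to $[0,Kd]$, which we have just shown to be impossible. Hence $T<Kd$ in every case, and it suffices to take $\Lambda\ge K$ large.
\end{proof}

\begin{corollary}\label{cor}
For every $B\ge1$ there exists $\Lambda_1=\Lambda_1(B)$ with the following property. Let $(\alpha,\beta,h)$ be a solution on $[0,T]$ with $h\ge0$ and $|h'|\le B\theta$, and let $L:=\beta_0-\alpha_0$.
\begin{itemize}
\item[(i)] If $\sigma_0=0$ and $\theta L^2\ge\Lambda_1A_0$, then $T<\Lambda_1L(A_0/\theta)^{3/2}$.
\item[(ii)] Let $H>0$, $\sigma_0\le H^3/\theta$, and $d:=\Lambda_1H/\theta$. If $h_0\le H$, $\int_{\alpha_0}^{\alpha_0+d}h_0\,dx\ge Hd/2$, and $A_0\ge6Hd$, then $T\le(\Lambda_1H/\theta)^4$.
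\end{itemize}
\end{corollary}

\begin{proof}
We use Theorem \ref{main} with $\eps=\theta$ and with $\max\{B,50\}$ in place of $B$.

(i) For a.e.\ $t$ the profile is of class $C^1$ and $h'(t,\alpha)=-h'(t,\beta)=\tan\theta>0$. By starting from such a time, arbitrarily close to zero, we may assume that $h_0$ has these properties. Let $M(x):=\int_{\alpha_0}^{\alpha_0+x}h_0\,dy$ and $d_j:=5^{-j}L/2$. After a reflection, $M(d_0)\le A_0/2$. Since $M(d_{j-1})/M(d_j)\to25$, there is a first $j\ge1$ with $M(d_{j-1})\le50M(d_j)$. The quotients $M(d_i)/d_i^2$ decrease for $0\le i\le j-1$. Hence
\[
\frac{M(d_j)}{d_j^2}\le25\,\frac{M(d_{j-1})}{d_{j-1}^2}\le25\,\frac{M(d_0)}{d_0^2}\le\frac{50A_0}{L^2}\,.
\]
Take $d:=d_j$ and $\ell^2:=M(d_j)/\theta$. Then \eqref{areas} holds, $(\ell/d)^2\le50/\Lambda_1$, and $\ell^3d\le(A_0/\theta)^{3/2}L$.

(ii) Take $\ell^2:=Hd/(2\theta)$. Then \eqref{areas} holds and $d/\ell=\sqrt{2\Lambda_1}$. If $\Lambda_1$ is large, then $\sigma_0\le\theta^2\ell^3$ and $\Lambda\ell^3d\le d^4$.
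\end{proof}

\begin{remark}
Circular caps with contact angle $\theta<\pi/2$ are stationary solutions. For them $\theta L^2/A_0=4\theta\sin^2\theta/(\theta-\sin\theta\cos\theta)$, which is of order one and tends to $6$ as $\theta\to0$. Hence the condition in (i) is optimal up to the value of $\Lambda_1$.
\end{remark}

\section{Regularity up to the Break-Up Time}

In this section $\sigma_0>0$ and $\ell:=(\sigma_0/\theta^2)^{1/3}$. We show that, for thin films, the bound on the slope in Theorem \ref{main} follows from the equation. A solution is called \emph{strong} if $\alpha,\beta\in C^1$ and if, after an affine change of variables to a fixed interval, $h\in H^1(L^2)\cap L^2(H^4)\subset C([0,T];H^2)$.

\begin{theorem}\label{touch}
For every $B\ge1$ there exist positive constants $\eps_0$, $B_1$, and $\Lambda_2$, depending only on $B$, with the following property. Let $0<\theta\le\pi$, $0<\eps\le\min\{\theta,\eps_0\}$, and $d\ge\Lambda_2\ell$. Let $h_0\in H^2\cap H_0^1((\alpha_0,\beta_0))$ be nonnegative, and assume that \eqref{areas} holds and that
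\[
A_0\le B\eps\ell^2,\qquad\int_{\alpha_0}^{\beta_0}\big((h_0')^2+\ell^2(h_0'')^2\big)dx\le B\eps^2\ell\,.
\]
Then there exist a time $T_*\le\Lambda_2\ell^3d$ and a unique strong solution, defined on an interval $[0,T]$ with $T>T_*$, such that:
\begin{itemize}
\item[(i)] $h\ge0$ and $|h'|\le B_1\eps$ for $0\le t\le T_*$;
\item[(ii)] $h(T_*,x)=h'(T_*,x)=0$ at some point $x\in[\alpha(T_*),\beta(T_*)]$;
\item[(iii)] $h$ takes negative values at times $t>T_*$ arbitrarily close to $T_*$.
\end{itemize}
\end{theorem}

\begin{remark}
Fix $\sigma_0>0$, $\theta\in(0,\pi]$, and any function $\phi\in H^2\cap H^1_0((0,1))$ that is positive in $(0,1)$. The theorem applies to $h_0(x)=H\phi(x/L)$ whenever $L$ is large and $HL$ is small. It suffices to take $d=L/6$ and $\eps$ proportional to $HL/\ell^2$. If $\phi'$ does not vanish at the endpoints, then $T_*>0$ by (ii). We do not exclude that the point in (ii) is a contact point.
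\end{remark}

We first need a local theory. In the variables \eqref{scaling} we now have $\sigma=\theta^2/\eps^2\ge1$ and $\Theta/\sigma\le1/2$. Assume that $L:=\beta(0)-\alpha(0)\ge1$, and set $\lambda:=(\beta-\alpha)/L$ and $f(t,y):=g(t,\alpha+\lambda y)$ for $0<y<L$. Since $v''/J=J^{-4}g'''-3\eps^2J^{-6}g'(g'')^2$, a strong solution is a solution of \eqref{law} and
\begin{equation}\label{fixed}
\begin{cases}
\dot f+f\iv=(1-\lambda^{-4})f\iv+\lambda^{-1}(\dot\alpha+\dot\lambda y)f'+\eps^2\mathcal N&\text{in }(0,L)\,,\\
f=0\,,\quad f'''=\eps^2\mathcal G&\text{at }y=0,L\,.
\end{cases}
\end{equation}
Here $\mathcal N=a_1f\iv+a_2f''f'''+a_3(f'')^3$ and $\mathcal G=a_4(f'')^2$, and the $a_i$ are smooth functions of $(\eps,\lambda,f')$.

For $0<\tau\le1$ let $\mathbb E_\tau$ be the space of functions on $(0,\tau)\times(0,L)$ with finite norm
\[
\|f\|_{\mathbb E_\tau}:=\|\dot f\|_{L^2(L^2)}+\|f\|_{L^2(H^4)}+\|f\|_{L^\infty(H^2)}\,.
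\]
We use on $H^s((0,\tau))$ the quotient norm inherited from $H^s(\R)$. We recall the following linear result (see \cite[Chapter 4]{LM} and \cite{DHP}). The traces of $f'$, $f''$, and $f'''$ at $y=0,L$ are bounded from $\mathbb E_\tau$ into $H^{5/8}$, $H^{3/8}$, and $H^{1/8}$, respectively. Given $F\in L^2(L^2)$, $G\in H^{1/8}((0,\tau);\R^2)$, and $f_0\in H^2\cap H_0^1$, the problem
\[
\dot f+f\iv=F\,,\qquad f=0\ \text{ and }\ f'''=G\ \text{ at }y=0,L\,,\qquad f(0,\cdot)=f_0
\]
has a unique solution in $\mathbb E_\tau$, and
\begin{equation}\label{maxreg}
\|f\|_{\mathbb E_\tau}\le C\big(\|f_0\|_{H^2}+\|F\|_{L^2(L^2)}+\|G\|_{H^{1/8}}\big)\,.
\end{equation}
The complementing condition holds because the two decaying exponents of the half-line problem differ by a factor $\pm i$, and so have different cubes. The constants do not depend on $\tau\le1$. By localization to intervals of unit size, they do not depend on $L\ge1$.

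\begin{lemma}\label{local}
For every $K\ge1$ there exist $\tau_1,\eps_1>0$ such that, if $\eps\le\eps_1$, $L\ge1$, and $g_0\in H^2\cap H^1_0$ satisfies $\|g_0\|_{H^2}\le K$, then there is a unique strong solution on $[0,\tau_1]$.
\end{lemma}

\begin{proof}
Let $\eps\le1$ and $1/2\le\lambda\le2$. We claim that the map $(f,\lambda)\mapsto(\mathcal N,\mathcal G)$ is bounded and Lipschitz from bounded subsets of $\mathbb E_\tau\times H^1((0,\tau))$ into $L^2(L^2)\times H^{1/8}$, uniformly in $\eps$, $\tau$, and $L$. For $\mathcal N$ this follows from the bounds on $f'$ in $L^\infty(L^\infty)$, on $f''$ in $L^\infty(L^2)\cap L^4(L^\infty)$, and on $f'''$ in $L^2(L^\infty)$. For $\mathcal G$ we use the following facts in one variable: $H^{5/8}$ is stable under smooth compositions, $H^{3/8}\cdot H^{3/8}\subset H^{1/8}$, and $H^{5/8}\cdot H^{1/8}\subset H^{1/8}$.

Consider the functions $f$ in the ball of radius $2CK$ of $\mathbb E_\tau$ with $f(0,\cdot)=f_0$, where $C$ is as in \eqref{maxreg}. For such $f$, \eqref{law} is a system of ordinary differential equations for $(\alpha,\beta)$. For small $\tau$ its solution is bounded in $C^1$ and depends on $f$ in a Lipschitz way. The right-hand sides of \eqref{fixed} then have norm and Lipschitz constant at most $C_K(\tau^{1/2}+\eps^2)$. By \eqref{maxreg}, the contraction principle applies when $\tau$ and $\eps$ are small. Every strong solution lies in this ball for a short time, which gives uniqueness.
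\end{proof}

\begin{proof}[Proof of Theorem \ref{touch}]
We use the variables \eqref{scaling}. Then $\|g_0\|_{L^1}\le B$ and $\|g_0\|_{H^2}\le C$. Let $T_*$ be the supremum of the times $T\ge0$ such that a strong solution exists on $[0,T]$ and satisfies
\begin{equation}\label{boot}
g\ge0\,,\qquad\eps|g'|\le1\,,\qquad\beta-\alpha\ge1\,.
\end{equation}
For $t<T_*$ we have $\|g\|_{L^1}\le B$ and $1\le J\le\sqrt2$, and \eqref{gv} holds with an absolute constant. The constants below do not depend on $T_*$, on $d$, or on the length of the island.

\noindent\textbf{Step 1: Energy bounds.} Let $y:=\int w\,dx$ and $D:=\int(v'')^2dx$. By \eqref{gv}, \eqref{GN}, and the inequality $\eps|v|\le1$,
\[
\|g'''\|_{L^2}\le C\|v\|_{H^2}\le CD^{1/2}+C\|g'\|_{L^2}\,.
\]
The last inequality in \eqref{GN} then gives $\|g\|_{H^2}^2\le\delta D+C_\delta$ for every $\delta>0$. By \eqref{law}, $\dot\alpha\le1/2$ and $-\dot\beta\le1/2$. Hence \eqref{id} with $\psi=1$ gives
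\[
\dot y+D/\sqrt2\le\|g'\|_{L^\infty}^2\le C\|g\|_{H^2}^2\,,
\]
and so $\dot y+c(y+D)\le C$. It follows that $y\le C$, and that the integral of $D$ over any time interval of length at most one is bounded. By \eqref{law} again,
\[
\dot\alpha^2+\dot\beta^2\le C+C\|g'\|_{L^\infty}^4\le C+C\|g\|_{H^2}^2\,.
\]
Therefore, for $0\le t_0<t<T_*$ with $t-t_0\le1$,
\begin{equation}\label{unit}
\|g'(t,\cdot)\|_{L^2}^2+\int_{t_0}^t\big(\|g\|_{H^2}^2+\dot\alpha^2+\dot\beta^2\big)dt'\le C\,.
\end{equation}

\noindent\textbf{Step 2: A bound in $H^2$.} Write \eqref{fixed} on $[t_0,t_0+\tau]\subset[0,T_*)$, with $t_0$ as initial time. By \eqref{unit}, $\lambda$ is bounded in $H^1$, $|\lambda-1|\le C\tau^{1/2}$, and $\|(\dot\alpha+\dot\lambda y)f'\|_{L^2(L^2)}\le C$. If $\tau\le\tau_0=\tau_0(B)$, the term $(1-\lambda^{-4})f\iv$ can be absorbed in \eqref{maxreg}. Thus $U(\tau):=\|f\|_{\mathbb E_\tau}$ satisfies
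\[
U\le C\big(1+\|g(t_0,\cdot)\|_{H^2}\big)+\eps^2Q(U)\,,
\]
where $Q$ is a nondecreasing function that depends only on $B$.

By \eqref{unit} and the bound on $g_0$, there is $K_1=K_1(B)$ with the following property: for every $t<T_*$ there is $t_0\in[t-\tau_0,t]$, $t_0\ge0$, with $\|g(t_0,\cdot)\|_{H^2}\le K_1$. For this $t_0$, the function $U$ is continuous and $U(0^+)\le K_1$. Hence $U\le2C(1+K_1)$ if $\eps_0$ is small. We conclude that
\[
\|g\|_{H^2}\le K_2\,,\qquad|g'|\le B_1\qquad\text{for }t<T_*\,,
\]
where $K_2$ and $B_1\ge B$ depend only on $B$.

\noindent\textbf{Step 3: Conclusion.} Let $\Lambda_2:=\Lambda(B_1)$. By Theorem \ref{main}, $T_*\le\Lambda_2d$, and $\beta-\alpha>2d$ for $t<T_*$. We may assume that $\eps_0B_1<1$ and $\eps_0\le\eps_1(K_2)$. By Lemma \ref{local}, the solution is unique and extends beyond $T_*$. The last two conditions in \eqref{boot} hold strictly at $T_*$, and so they persist for a short time. Hence the first one fails, which proves (iii).

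If (ii) were false, then $g(T_*,\cdot)$ would be positive in the interior, with nonzero slope at both endpoints. The solution is continuous in time with values in $C^1$, so it would remain nonnegative for a short time. This contradicts (iii).
\end{proof}

\section{Elasticity and Curvature Regularization}\label{secel}

We finally consider the model of \cite{DFL}, in which $\sigma_0>0$, $\nu_0>0$, and $e_0\in\R$. A \emph{regularized solution} on $[0,T]$ is a triple $(\alpha,\beta,h)$ with the following properties.
\begin{itemize}
\item The functions $\alpha<\beta$ belong to $H^1((0,T))$. The function $h$ is continuous, positive between the contact points and zero at them, and $h'$ is bounded.
\item For a.e.\ $t$ we have $h\in W^{4,1}((\alpha,\beta))$, $\kappa=0$ at both contact points, $\zeta\in H^1((\alpha,\beta))$, and \eqref{young} holds.
\item For every $\varphi\in C^1([0,T]\times\R)$,
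\begin{equation}\label{weakel}
\frac{d}{dt}\int h\varphi\,dx=\int h\dot\varphi\,dx-\int\frac{\varphi'\zeta'}{J}\,dx\,.
\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{enel}
\mathcal F(t)+\frac12\int_0^t\Big(\int\frac{(\zeta')^2}{J}\,dx+\sigma_0\dot\alpha^2+\sigma_0\dot\beta^2\Big)dt'\le\mathcal F(0)\,.
\end{equation}
\end{itemize}
We require only half of the dissipation in \eqref{enel}, as in the basic estimate for the minimizing movements of \cite{DFL}. The function $\overline W$ is well defined, because $\nabla u$ is continuous up to $\Gamma_h$ away from the contact points (see \cite[Section 3]{DFL}).

\begin{theorem}\label{elastic}
Let $\sigma_0>0$, and let $B$, $\eps$, $\theta$, $\ell$, $d$, and $h_0\in H^2\cap H^1_0((\alpha_0,\beta_0))$ satisfy the hypotheses of Theorem \ref{main}. There exists $\delta_0>0$, depending on these data and on $W$, with the following property. If $0<\nu_0<\delta_0$ and $|e_0|<\delta_0$, then no regularized solution with initial datum $h_0$ and $|h'|\le B\eps$ exists on $[0,\Lambda\ell^3d]$.
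\end{theorem}

The proof uses a trace estimate that does not depend on the contact angles.

\begin{lemma}\label{trace}
For a.e.\ $t$ we have $\int\overline W\,dx\le Ce_0^2(\beta-\alpha)$, where $C$ depends only on $W$.
\end{lemma}

\begin{proof}
For $\delta>0$, consider the displacement on $\Omega_h$ that equals $(e_0x,0)$ for $y\le\delta$ and $u(x,y-\delta)$ for $y>\delta$. By the minimality of $u$,
\[
\int_{\Omega_h\cap\{y>h-\delta\}}W(Eu)\,dxdy\le Ce_0^2(\beta-\alpha)\delta\,.
\]
Divide by $\delta$, let $\delta\to0$, and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elastic}]
Suppose that there are such solutions $(\alpha_n,\beta_n,h_n)$ with parameters $\nu_n\to0$ and $e_n\to0$. In this proof constants may depend on all the data, but not on $n$.

By \eqref{enel}, $\alpha_n$ and $\beta_n$ are bounded in $H^1$, $\zeta_n'$ is bounded in $L^2(L^2)$, and $\nu_n\int\kappa_n^2\,ds\le C$. The area is constant and the slope is bounded, so $\beta_n-\alpha_n\ge c$. By \eqref{weakel} and the bound on the slope, a subsequence converges uniformly to some $(\alpha,\beta,h)$, with $h\ge0$ and $|h'|\le B\eps$. We show that this limit is a solution in the sense of Definition \ref{def}. This contradicts Theorem \ref{main}.

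\noindent\textbf{Step 1: The force along the profile.} We omit the index $n$. Let $\mathbf t:=(\cos\vartheta,\sin\vartheta)$ and $\mathbf n:=(-\sin\vartheta,\cos\vartheta)$, and define
\[
\mathbf F:=\big(1-\tfrac12\nu\kappa^2\big)\mathbf t-\nu\,\partial_s\kappa\,\mathbf n=\big(1-\tfrac32\nu\kappa^2\big)\mathbf t-\nu\,\partial_s(\kappa\mathbf n)\,.
\]
By the Frenet formulas, $\partial_s\mathbf F=(\overline W-\zeta)\mathbf n$. Since $\kappa=0$ at the contact points, we obtain
\begin{equation}\label{force}
\mathbf F'=(\overline W-\zeta)(-h',1)\,,\quad\sigma_0\dot\alpha=F_1(\alpha)-\cos\theta\,,\quad\sigma_0\dot\beta=\cos\theta-F_1(\beta)\,.
\end{equation}
The second expression for $\mathbf F$ shows that $\int\mathbf F\,ds$ and $\int(x-\alpha)\mathbf F\,ds$ are bounded. Let $\bar\zeta$ be the mean of $\zeta$. By \eqref{force} and Lemma \ref{trace},
\[
F_2(x)=F_2(\alpha)-\bar\zeta\,(x-\alpha)+O(1+\|\zeta'\|_{L^2})\,.
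\]
The Gram matrix of $1$ and $x-\alpha$ with respect to $ds$ is uniformly positive definite. Hence the two moments control $F_2(\alpha)$ and $\bar\zeta$. Using \eqref{force} once more, we get
\begin{equation}\label{Fbound}
\|\zeta\|_{L^\infty}+\|\mathbf F\|_{L^\infty}\le C(1+\|\zeta'\|_{L^2})\quad\text{for a.e.\ }t\,.
\end{equation}

\noindent\textbf{Step 2: The regularization disappears.} For $K>0$, let $S_{n,K}$ be the set of times at which Step 1 applies and $\|\zeta_n'\|_{L^2}\le K$. Its complement has measure at most $C/K^2$. We claim that $\mathbf F_n-\mathbf t_n\to0$ uniformly in $x$ and in $t\in S_{n,K}$.

Suppose not. Choose times and points at which $|\mathbf F_n-\mathbf t_n|\ge\delta>0$, and measure arclength from these points in units of $\sqrt{\nu_n}$. In this variable,
\[
\vartheta_n''=-\mathbf F_n\cdot\mathbf n(\vartheta_n)\,,\qquad\tfrac12(\vartheta_n')^2=1-\mathbf F_n\cdot\mathbf t(\vartheta_n)\,.
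\]
By \eqref{force}, \eqref{Fbound}, and Lemma \ref{trace}, a subsequence of $\mathbf F_n$ converges locally uniformly to a constant vector $\mathbf F$. Along a further subsequence, $\vartheta_n$ converges to a solution $\vartheta$ of the limit equations, on a line or on a half-line. In the second case $\vartheta'=0$ at the endpoint, and we extend $\vartheta$ by even reflection.

Let $\vartheta_-$ and $\vartheta_+$ be the infimum and the supremum of $\vartheta$. The second equation shows that $\mathbf F\cdot\mathbf t\le1$ on $[\vartheta_-,\vartheta_+]$. Equality holds at both endpoints, since otherwise $\vartheta$ would pass through them. We also have $\vartheta_+-\vartheta_-<\pi$. If $\vartheta_-<\vartheta_+$, then at the midpoint $\mathbf F\cdot\mathbf t=1/\cos\frac{\vartheta_+-\vartheta_-}{2}>1$, which is impossible. Hence $\vartheta$ is constant, and the two equations give $\mathbf F=\mathbf t(\vartheta)$. This contradiction proves the claim.

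\noindent\textbf{Step 3: Passage to the limit.} We map all intervals affinely onto $[0,1]$. By Step 2 and \eqref{force}, for $t\in S_{n,K}$ we have
\[
|h_n'(t,x)-h_n'(t,y)|\le C_K|x-y|+o(1)\,.
\]
The difference quotients of $h_n$ with a fixed step converge uniformly. Since $K$ is arbitrary, it follows that $h_n'\to h'$ in measure with respect to $t$, with values in $C([0,1])$. In the same sense, $\mathbf F_n\to(1,h')/J$.

By \eqref{Fbound}, $\mathbf F_n$ is bounded in $L^2(L^\infty)$ and, along a subsequence, $\zeta_n\rightharpoonup\zeta$ in $L^2(H^1)$. We pass to the limit in \eqref{force}, using Lemma \ref{trace}. This gives $\zeta=-(h'/J)'$, and \eqref{young} with $\nu_0=0$. In particular, $h'''$ is square integrable by \eqref{gv} and \eqref{GN}. Finally, $1/J_n\to1/J$ boundedly and in measure, so \eqref{weakel} passes to the limit. Thus $(\alpha,\beta,h)$ satisfies Definition \ref{def}.
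\end{proof}

\end{document}
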